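\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Li-Yorke and distributional chaos on Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B45, Secondary: 37B05, 37B40, 54F50}
\keywords{Peano continuum, dendrite, Li-Yorke chaos, distributional chaos, topological entropy}

\begin{document}
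\begin{abstract}
We determine the locally connected continua on which distributional chaos forces positive entropy, those on which DC3 chaos forces Li-Yorke chaos, and those on which one Li-Yorke pair forces an uncountable scrambled set. In each case the answer is a condition on the set of points with no graph neighborhood.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Peano continuum} is a compact, connected, locally connected metric space. Finite graphs are the simplest examples, and the Peano continua without simple closed curves are the \emph{dendrites}. We measure how far a Peano continuum $X$ is from being a graph by its \emph{singular set}
\begin{equation*}
S(X)=\{x\in X ~|~ \text{no neighborhood of $x$ is a finite graph}\}.
\end{equation*}
In a dendrite this is the set of accumulation points of the endpoint set $E(X)$.

Two classical theorems govern chaos on the interval. Schweizer and Sm\'{\i}tal~\cite{SS} proved that distributional chaos is equivalent to positive topological entropy. Kuchta and Sm\'{\i}tal~\cite{KS} proved that a single Li-Yorke pair forces a Cantor scrambled set. Both theorems hold on graphs, by work of Hric and M\'alek~\cite{HM} and of Ruette and Snoha~\cite{RS}. On dendrites the relations between these kinds of chaos break down, as many examples show~\cite{Askri,Drw,DO,Koc,KKM,ZRoth}. In particular, S.~Roth~\cite{Roth} constructed a dendrite map which has the weakest form of distributional chaos, DC3, but is not Li-Yorke chaotic.

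Each of these examples lives on a particular dendrite, so they leave open the question of which spaces obey the laws of interval dynamics. We answer this question for all Peano continua. (The dynamical terms are defined in Section~\ref{sec:def}.) The Schweizer-Sm\'{\i}tal theorem survives one singular point, but never two.

\begin{thma}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item $S(X)$ has at most one point.
\item Every map $f:X\to X$ with a DC3 pair has positive entropy.
\item Every DC1 chaotic map $f:X\to X$ has positive entropy.
\end{enumerate}
On such a continuum, positive entropy, DC1 chaos, the existence of a DC3 pair, and the existence of a horseshoe are all equivalent.
\end{thma}

Thus the theorem holds on the Hawaiian earring, on the locally connected fan, and on the one-point compactification of any connected, locally finite, infinite graph. It fails on two fans joined by an arc.

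Our second result identifies the spaces on which the phenomenon of~\cite{Roth} occurs. In that paper the metric of the dendrite is built to fit the example, because DC3 chaos depends on the metric. The obstruction turns out to be purely topological.

\begin{thmb}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item $S(X)$ is countable.
\item Every DC3 chaotic map $f:X\to X$ is Li-Yorke chaotic.
\item Every map $f:X\to X$ with a Li-Yorke pair has an infinite scrambled set.
\end{enumerate}
\end{thmb}

For the Kuchta-Sm\'{\i}tal theorem the position of the singular points matters, as well as their number. Call a set $S\subset X$ \emph{aligned} if every infinite subset of $S$ contains three points, one of which separates the other two in $X$. Finite sets are aligned.

\begin{thmc}
For a Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item $S(X)$ is countable and aligned.
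\item Every map $f:X\to X$ with a Li-Yorke pair has a Cantor scrambled set.
\item Every map $f:X\to X$ with an infinite scrambled set is Li-Yorke chaotic.
\end{enumerate}
\end{thmc}

For example, if shrinking fans are attached to an arc along a convergent sequence of distinct points, then the Kuchta-Sm\'{\i}tal theorem holds. If they are attached to a circle, it fails.

The closest earlier work beyond graphs is that of Askri~\cite{Askri}. For dendrites whose endpoint set is closed and has finitely many accumulation points, he proved that a Li-Yorke pair with an uncountable $\omega$-limit set forces Li-Yorke chaos. He also gave counterexamples on dendrites with countably many endpoints. A characterization in the same spirit as ours, concerning generic chaos on dendrites, is due to Snoha, \v{S}pitalsk\'y, and Tak\'acs~\cite{SST}.

Section~\ref{sec:limit} analyzes $\omega$-limit sets when $S(X)$ is countable. Section~\ref{sec:networks} gives one construction from which all our counterexamples are obtained. Section~\ref{sec:application} proves the three theorems and specializes them to dendrites.

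\section{Definitions and notation}\label{sec:def}

Throughout, $(X,d)$ is a Peano continuum with more than one point, maps are continuous, and finite sets count as countable. We use freely that connected open subsets of a Peano continuum are arcwise connected, and that sufficiently close points are joined by uniformly small arcs~\cite[Chapter 8]{Nadler}. For an arc $J$ we write $J^\circ$ for $J$ without its endpoints, and we call $J$ \emph{free} if $J^\circ$ is open in $X$. Each point $z\notin S(X)$ has a neighborhood which is a finite union of free arcs ending at $z$. A family of sets is \emph{null} if for each $\epsilon>0$ only finitely many members have diameter at least $\epsilon$. The set of accumulation points of a set $L$ is $L'$.

For a map $f:X\to X$ we write $h(f)$ for the topological entropy, $x_n=f^n(x)$, and $\Orb(C)=\bigcup_{n\geq0}f^n(C)$. A set $C$ is \emph{invariant} if $f(C)\subset C$. Points $x,y$ are \emph{proximal} if $\liminf d(x_n,y_n)=0$, \emph{asymptotic} if $\lim d(x_n,y_n)=0$, and a \emph{Li-Yorke pair} if they are proximal and not asymptotic. These notions are the same for $f$ and $f^k$. Proximal points stay arbitrarily close during arbitrarily long intervals of time. A set is \emph{scrambled} if any two of its points form a Li-Yorke pair, and $f$ is \emph{Li-Yorke chaotic} if there is an uncountable scrambled set.

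Let $\Phi(s)$ and $\Phi^*(s)$ be the lower and upper densities of $\{n ~|~ d(x_n,y_n)<s\}$. Following~\cite{BSS}, the pair $x,y$ is
\begin{itemize}
\item \emph{DC1} if $\Phi^*(s)=1$ for all $s>0$ and $\Phi(s)=0$ for some $s>0$,
\item \emph{DC2} if $\Phi^*(s)=1$ for all $s>0$ and $\Phi(s)<1$ for some $s>0$,
\item \emph{DC3} if $\Phi(s)<\Phi^*(s)$ for all $s$ in some nondegenerate interval.
\end{itemize}
Each condition implies the next. The map is \emph{DC$i$ chaotic} if there is an uncountable set in which any two points form a DC$i$ pair. We fix an uncountable set $\Xi\subset\{0,1\}^{\N}$ of sequences, none eventually constant, any two of which agree in infinitely many places and differ in infinitely many places.

We need some standard facts about an $\omega$-limit set $L=\omega_f(x)$, see~\cite[Chapter IV]{BC}. No nonempty proper relatively clopen subset of $L$ is invariant. If $L$ is finite, then $x$ is asymptotic to a periodic point, so in a Li-Yorke pair at least one point has an infinite $\omega$-limit set. If $L$ is infinite, then its isolated points are not periodic. The set $L$ is the union of the sets $\omega_{f^k}(x_j)$, $0\leq j<k$, which $f$ maps cyclically onto each other. Finally, a nonempty countable compact invariant set contains a periodic point.

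An arc $A$ \emph{covers} an arc $B$ \emph{in time $t$} if $f^t$ maps some subarc of $A$ onto $B$. Then $A$ also covers each subarc of $B$ in time $t$, and coverings can be composed. A \emph{horseshoe} is a pair of disjoint arcs, each of which covers both in one and the same time $t\geq1$.

The known results we rely on are collected here.

\begin{proposition}\label{prop:known}\strut
\begin{enumerate}[label=(\roman*)]
\item\label{k:entropy} A map of a compact metric space with positive entropy has a Cantor scrambled set~\cite{BGKM} and a DC2 pair~\cite{Dow}.
\item\label{k:infinite} A map of a compact metric space with a countably infinite $\omega$-limit set has an infinite scrambled set (a special case of~\cite[Proposition 5]{RS}).
\item\label{k:interval} An interval map without horseshoes has zero entropy~\cite{Mis}. For such a map and any $r\in\N$, each infinite $\omega$-limit set lies in the union of $2^r$ disjoint closed intervals which are cyclically permuted; in particular it contains no periodic point~\cite{Sm}.
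\item\label{k:KS} An interval map with a Li-Yorke pair has a Cantor scrambled set~\cite{KS}.
\item\label{k:DSS} Let $g$ be a transitive map of a compact metrizable space $Z$ which has an open subset homeomorphic to $(0,1)$. Then either the periodic points are dense, or $Z$ consists of $n$ disjoint circles, cyclically permuted by $g$, on which $g^n$ is conjugate to an irrational rotation~\cite[Theorem C]{DSS}.
\end{enumerate}
\end{proposition}

\section{Limit sets in continua with countably many singular points}\label{sec:limit}

In this section $S(X)$ is countable and $f:X\to X$ is a map. Subsection~\ref{sec:arcs} contains preliminaries. Subsections~\ref{sec:countable} and~\ref{sec:uncountable} use free arcs to study countable and uncountable $\omega$-limit sets. Subsection~\ref{sec:aligned} uses separating points instead, and so applies even to $\omega$-limit sets contained in $S(X)$.

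\subsection{Free arcs and horseshoes}\label{sec:arcs}

\begin{lemma}\label{lem:top}\strut
\begin{enumerate}[label=(\roman*)]
\item\label{t:null} $X$ is one-dimensional, and every family of pairwise disjoint connected subsets of $X$ is null.
\item\label{t:arcwise} Connected $G_\delta$ subsets of $X$ are arcwise connected.
\item\label{t:unc} If $N\subset X$ is connected, $L\subset X$, and $\overline N\cap L$ is uncountable, then $N$ contains a free arc which meets $L$ in an uncountable set.
\end{enumerate}
\end{lemma}
\begin{proof}
Around each point there are arbitrarily small open balls whose boundaries miss $S(X)$. Cover such a boundary by finitely many small open sets with finite boundaries, and add them to the ball. This shows that $X$ has a base of open sets with finite boundaries, so it is one-dimensional. Given $\epsilon>0$, cover $X$ by finitely many such sets of diameter less than $\epsilon$. Every connected set of diameter at least $\epsilon$ contains one of their finitely many boundary points. This proves~\ref{t:null}.

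Connected subsets of a space with such a base are locally connected~\cite[\S51]{Kur}, and a connected, locally connected, completely metrizable space is arcwise connected~\cite[\S50]{Kur}. This gives~\ref{t:arcwise}.

For~\ref{t:unc}, cover $X\setminus S(X)$ by countably many free arcs. One of them, $J$, meets $\overline N\cap L$ in an uncountable set. If a point of $N\cap J$ lies between two points of $J\setminus N$, then $N$ is an interval in $J^\circ$. Otherwise $N\cap J$ is the union of an initial and a final segment of $J$. In both cases $N\cap J$ consists of at most two intervals and contains all but finitely many points of $\overline N\cap J$. A suitable closed subinterval is the required arc.
\end{proof}

By following a path until it first leaves a free arc we obtain the following principle.
\begin{equation}\label{exit}
\parbox{0.85\textwidth}{If $[a,b]$ is a free arc, $A$ is an arc, and $f^t(A)$ contains both a point $u\in(a,b)$ and a point outside $[a,b]$, then $A$ covers $[a,u]$ or $[u,b]$ in time $t$.}
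\end{equation}

\begin{lemma}\label{lem:five}
Let $J$ be a free arc and let $B_1<\dots<B_5$ be disjoint arcs in $J^\circ$. Suppose that for each $i\neq3$ there is $t\geq1$ such that $f^t(B_i)$ meets both $B_3$ and $X\setminus J$. Then $f$ has a horseshoe.
\end{lemma}
\begin{proof}
By~\eqref{exit}, each of $B_1,B_2,B_4,B_5$ covers two of these four arcs in a common positive time. In the resulting directed graph choose an arc $B$ from a strongly connected component which no edge leaves. Then $B$ has disjoint subarcs $A_0,A_1$ which cover $B$ in positive times $t_0,t_1$. Both cover $B$ in time $t_0t_1$, so they form a horseshoe.
\end{proof}

The next lemma is standard, but we include the argument.

\begin{lemma}\label{lem:horseshoe}
A map with a horseshoe has positive entropy and is DC1 chaotic.
\end{lemma}
\begin{proof}
Both properties pass from $f^t$ to $f$, so let $A_0,A_1$ be a horseshoe with time $1$. For binary words $w$ choose arcs $A_w$ inductively so that $A_{wa}\subset A_w$ and $f(A_{aw})=A_w$ for $a\in\{0,1\}$. Each $\beta\in\{0,1\}^{\N}$ gives a point $x_\beta\in\bigcap_nA_{\beta_1\cdots\beta_n}$ with itinerary $\beta$, so $h(f)\geq\log2$.

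The arcs $A_w$ with $w$ of length $m$ are disjoint subarcs of $A_0\cup A_1$. So the number of them with diameter at least $\epsilon$ has a bound $K(\epsilon)$ independent of $m$. Fix a normal binary sequence $\alpha$. For $\xi\in\Xi$ define $\beta(\xi)$ on the block of positions $[k!,(k+1)!)$ to agree with $\alpha$ if $k$ is odd, and to be constantly $\xi_{k/2}$ if $k$ is even. For two of the points $x_{\beta(\xi)}$, the odd blocks give $\Phi^*(\epsilon)\geq1-K(\epsilon)2^{-m}$ for all $m$. The even blocks give $\Phi(s)=0$, where $s$ is the distance between $A_0$ and $A_1$.
\end{proof}

\subsection{Countable limit sets}\label{sec:countable}\strut\\
Part (i) of the next proposition is related to~\cite[Theorem A]{Askri}, which locates the periodic points in infinite $\omega$-limit sets on dendrites with closed endpoint sets.

\begin{proposition}\label{prop:countable}
Suppose that $f$ has no horseshoe and $L=\omega_f(x)$ is countably infinite. Then
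\begin{enumerate}[label=(\roman*)]
\item $L'\subset S(X)$, and
\item if $L\not\subset S(X)$, then $f$ has a Cantor scrambled set.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{(i):} Otherwise some free arc meets $L$ in an infinite set. This set is countable and compact, so one of its accumulation points is isolated among the accumulation points. Near that point we find a free arc $J$ which meets $L$ in exactly five points $z_1<\dots<z_5$, all in $J^\circ$. They are isolated in $L$, hence not periodic. So there is $k_0$ with $f^k(z_3)\notin J$ for all $k\geq k_0$.

Choose disjoint arcs $B_i\subset J^\circ$ with $z_i\in B_i^\circ$. Each $B_i$ contains points $x_m,x_{m+k}$ with $k\geq k_0$. Take $t\geq1$ with $x_{m+t}$ so close to $z_3$ that $x_{m+t}\in B_3$ and $x_{m+k+t}\notin J$. Lemma~\ref{lem:five} now gives a horseshoe, a contradiction.

\emph{(ii):} Let $z\in L\setminus S(X)$. By (i), $z$ is isolated in $L$, so $f^k(z)\in L\setminus\{z\}$ for all $k\geq1$. Let $p\in\omega_f(z)$ be periodic, with period $q$. The points $x_n$ are distinct. So there are a free arc $[z,w]$ meeting $L$ only in $z$, and times $n_1<n_2<\cdots$, all congruent modulo $q$, such that the points $x_{n_j}$ lie in $(z,w)$ and converge monotonically to $z$.

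Let $A_i$ be the subarc joining $x_{n_{2i}}$ to $x_{n_{2i+1}}$, and put $k=n_{2i+1}-n_{2i}$. The image of $A_i$ at time $n_j-n_{2i}$ contains $x_{n_j}$ and $f^k(x_{n_j})$. For large $j$ the latter point is close to $f^k(z)$, hence outside $[z,w]$. By~\eqref{exit}, $A_i$ covers $[z,x_{n_j}]$ or $[x_{n_j},w]$ in this time. If two of the arcs $A_i$ each covered $[x_{n_j},w]$ for infinitely many $j$, then each would cover an arc containing both, and we would get a horseshoe as in Lemma~\ref{lem:five}. Therefore every $A_i$, with at most one exception, covers an arc of the form $[z,u]$ in a positive time divisible by $q$.

Call an arc $B\subset[z,w]$ \emph{marked}, with \emph{time} $t\geq0$, if $q$ divides $t$ and $f^t(B)=[z,u]$ for some $u\in(z,w]$. The arc $[z,w]$ is marked. A marked arc $B$ with time $t$ can be refined in two ways.
\begin{enumerate}[label=(\alph*)]
\item It contains infinitely many disjoint marked arcs with times greater than $t$, because $[z,u]$ contains almost all $A_i$. Hence it contains marked arcs with arbitrarily small diameters and arbitrarily large times.
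\item For any $T\geq t$ it contains a marked arc whose image under $f^T$ lies in a prescribed neighborhood of $f^{T-t}(z)$. For this we simply move $u$ toward $z$.
\end{enumerate}

Let $3\delta=\dist(z,L\setminus\{z\})$. Given two marked arcs, we can use (a) to make the time $T$ of the first large, and larger than the time of the second. By (b) we can then shrink them so that their images under $f^T$ are at least $\delta$ apart. Given finitely many marked arcs with times $t_i$, there are arbitrarily large $T$ for which all the points $f^{T-t_i}(z)$ are as close to $p$ as we like, since $q$ divides each $t_i$. By (b) we can shrink the arcs so that their images under $f^T$ are all close to $p$.

We can therefore construct nested families of $2^n$ disjoint marked arcs of diameter less than $1/n$, each arc containing two arcs of the next family, with the following properties. At some time greater than $n$ the images of all arcs in the $n$th family lie within $1/n$ of $p$. For any two arcs in that family there is a time greater than $n$ at which their images are $\delta$ apart. The Cantor set determined by these families is scrambled.
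\end{proof}

\subsection{Uncountable limit sets}\label{sec:uncountable}\strut\\
Call $x$ a \emph{Besicovitch point} if for every continuous $\varphi:X\to\mathbb R$ and every $\epsilon>0$ there is a trigonometric polynomial $P(n)=\sum_jc_je^{i\lambda_jn}$ with
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}|\varphi(x_n)-P(n)|<\epsilon.
\]
Every point with a finite $\omega$-limit set is a Besicovitch point.

\begin{lemma}\label{lem:bes}
Two Besicovitch points never form a DC3 pair.
\end{lemma}
\begin{proof}
For continuous $\varphi,\psi$, the sequence $\varphi(x_n)\psi(y_n)$ can again be approximated in the mean by trigonometric polynomials, so its averages converge. By the Stone-Weierstrass theorem the empirical measures of $(x_n,y_n)$ converge weakly. Hence the empirical distributions of $d(x_n,y_n)$ converge weakly to a measure $\nu$. Then $\Phi(s)=\Phi^*(s)$ except at the countably many atoms of $\nu$.
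\end{proof}

The plan of the next proof, collapsing subcontinua to get a transitive factor, goes back to Blokh's work on graph maps~\cite{Blokh}. Its application to Li-Yorke pairs follows~\cite{RS}.

\begin{proposition}\label{prop:uncountable}
Suppose that $f$ has no horseshoe and $L=\omega_f(x)$ is uncountable. Then $x$ is a Besicovitch point. If $x$ belongs to a Li-Yorke pair, then $f$ has a Cantor scrambled set.
\end{proposition}
\begin{proof}
\emph{The case of a periodic interval:}
Suppose first that some $x_m$ lies in a free arc $I$ with $f^k(I)\subset I$, $k\geq1$. Proposition~\ref{prop:known}\ref{k:interval} applies to $f^k|_I$ and the infinite set $\omega_{f^k}(x_m)$. So for each $r$ the $f^k$-orbit of $x_m$ enters a cycle of $2^r$ disjoint subintervals of $I$. Given $\varphi$ and $\epsilon$, the number of these intervals on which one of $\varphi,\varphi\circ f,\dots,\varphi\circ f^{k-1}$ oscillates by at least $\epsilon$ has a bound $K$ independent of $r$. Hence $\varphi(x_n)$ is within $\epsilon$ of a periodic sequence outside a set of times of upper density at most $K2^{-r}$. Thus $x$ is a Besicovitch point.

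If $x,y$ is a Li-Yorke pair, then $\omega_{f^k}(x_m)\cap\omega_{f^k}(y_m)$ is nonempty, $f^k$-invariant, and free of periodic points. So it is infinite and meets $I^\circ$. The $f^k$-orbit of $y_m$ therefore enters $I$, and Proposition~\ref{prop:known}\ref{k:KS} applies.

From now on we assume that there is no such arc $I$.

\emph{Large continua:}
Call a continuum \emph{large} if it contains two distinct points of the orbit of $x$. Images of large continua are large, and a free arc $J$ is large whenever $J^\circ$ meets $L$. If $C$ contains $x_m$ and $x_{m+k}$, then $\Orb(C)$ contains a tail of the orbit of $x$ and is the union of the connected $f^k$-invariant sets
\[
U_j(C)=\bigcup_{i\geq0}f^{j+ik}(C),\qquad 0\leq j<k.
\]
We claim that
\begin{equation}\label{hit}
\parbox{0.85\textwidth}{if $C$ is large and $[a,b]$ is a free arc with $(a,b)\cap L\neq\emptyset$, then $\Orb(C)$ contains $a$ or $b$.}
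\end{equation}
Indeed, some $U_j(C)$ contains a point $x_n\in(a,b)$. If it missed $a$ and $b$, then its closure would be an $f^k$-invariant subarc of $[a,b]$, which we have excluded.

By Lemma~\ref{lem:top}\ref{t:unc} some free arc meets $L$ in an uncountable set. Choose in it three disjoint subarcs $A_1,A_2,A_3$, each meeting $L$ in an uncountable set, with points of $L$ between any two of them. By~\eqref{hit}, the orbit of any large continuum contains at least two of these arcs. Suppose there were large continua $C_1,C_2$ with $A_1\not\subset\Orb(C_1)$ and $A_2\not\subset\Orb(C_2)$. Then $\Orb(A_3)\subset\Orb(C_1)\cap\Orb(C_2)$ would contain neither $A_1$ nor $A_2$, although $A_3$ is large. So one of $A_1,A_2$, call it $A$, satisfies
\begin{equation}\label{core}
A\subset\Orb(C)\quad\text{for every large continuum }C.
\end{equation}
Put $W=\overline{\Orb(A)}$. This is a compact invariant set containing a tail of the orbit of $x$.

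\emph{A transitive factor:}
Call a continuum $N$ \emph{small} if $f^n(N)\cap L$ is countable for all $n\geq0$. By~\eqref{core} a large continuum is not small. By Lemma~\ref{lem:top}\ref{t:unc}, a continuum which is not small has a large image.

For $y\in W$ consider all small subcontinua of $W$ containing $y$. Countably many of them have a union $N$ which is dense in the union of them all. Each $f^n(N)$ is connected and meets $L$ in a countable set, so $\overline N$ is small by Lemma~\ref{lem:top}\ref{t:unc}. Thus $y$ lies in a largest small subcontinuum of $W$, which we call its \emph{class}. The classes partition $W$, and $f$ maps classes into classes. They form a null family, so the partition is upper semicontinuous. We get a compact metrizable quotient $Z$, a monotone quotient map $\pi:W\to Z$, and a map $g:Z\to Z$ with $g\circ\pi=\pi\circ f$.

The set $W$ is the union of the large continua $\overline{U_j(A)}$, whose images in $Z$ are nondegenerate. Hence every nonempty open set $U\subset Z$ contains a nondegenerate continuum. Its preimage is a continuum which is not small, so its later images are large. By~\eqref{core} the union of these images is dense in $W$. Thus $g$ is transitive.

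Remove from $A$ the classes of its two endpoints. This removes an initial and a final segment, and leaves an open interval $I\subset A^\circ$ which meets $L$ in an uncountable set. Every class meeting $I$ is a point or a compact subinterval of $I$. So $\pi(I)$ is open in $Z$ and homeomorphic to $(0,1)$, and Proposition~\ref{prop:known}\ref{k:DSS} applies to $g$.

\emph{Periodic points are not dense:}
Otherwise there are $a<b$ in $I$, with a point of $L$ between them, such that $\pi(a)$ and $\pi(b)$ are periodic. Then $a,b$ lie in an invariant set $K$ which is a finite union of classes. As $K$ is closed and $K\cap L$ is countable, there is an arc $J\subset I\setminus K$ meeting $L$ in an uncountable set. Choose disjoint arcs $B_1<\dots<B_5$ in $J^\circ$ such that each $B_i^\circ$ meets $L$. By~\eqref{hit}, $f^t(B_i)$ meets $K$ for all large $t$. Since $B_i$ contains a point of the orbit of $x$, the set $f^t(B_i)$ meets $B_3$ for infinitely many $t$. Lemma~\ref{lem:five} gives a horseshoe, a contradiction.

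\emph{Conclusion:}
It follows that $g$ is conjugate to a minimal rotation of an infinite compact abelian group. Let $\mu$ be its invariant probability measure. Given $\varphi$, let $\varphi^-(\theta)$ and $\varphi^+(\theta)$ be the minimum and maximum of $\varphi$ on $\pi^{-1}(\theta)$. These functions are lower and upper semicontinuous, respectively, and they agree outside a countable set. So there are continuous functions $\alpha\leq\varphi^-$ and $\beta\geq\varphi^+$ with $\int(\beta-\alpha)\,d\mu<\epsilon$. By unique ergodicity, $\varphi(x_n)$ is within $\epsilon$ in the mean of $\alpha(\pi(x_n))$, which is a uniform limit of trigonometric polynomials. Thus $x$ is a Besicovitch point.

Finally, let $y$ be proximal to $x$. By minimality of $g$, the orbit of $x$ visits some compact subset of $I$ with bounded gaps. Since $I$ is open in $X$, the orbit of $y$ enters $I\subset W$. A rotation has no proximal pairs of distinct points, so $x_n$ and $y_n$ lie in the same class for all large $n$. These classes are distinct for distinct $n$, so their diameters tend to zero. Hence $x$ belongs to no Li-Yorke pair.
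\end{proof}

\subsection{Aligned limit sets}\label{sec:aligned}\strut\\
Fix a point $p\in X$. For $u\neq p$ let $V(u)$ be the union of the components of $X\setminus\{u\}$ not containing $p$, and put $V(p)=\emptyset$. Then $V(u)$ is open and $V[u]=V(u)\cup\{u\}$ is closed, so
\begin{equation}\label{cut}
\text{a connected set which meets both $V[u]$ and $X\setminus V(u)$ contains $u$.}
\end{equation}
Write $u\prec v$ if $v\in V(u)$, and $u\preceq v$ if $v\in V[u]$. Thus $u\prec v$ means that $u$ is an interior point of every arc from $p$ to $v\neq p$, and $\prec$ is a strict partial order. If $u\neq p$ separates two points, then it precedes one of them. So an aligned set contains no infinite antichain. By Ramsey's theorem, every sequence of distinct points in an aligned set has a monotone subsequence.

The \emph{window} of a pair $u\prec v$ is the closed set $V[u]\setminus V(v)$. It contains $u$ and $v$. By~\eqref{cut} it contains every arc joining two of its points, so it is a continuum. If $u\prec v\prec u'\prec v'$, then the windows of $u,v$ and of $u',v'$ are disjoint.

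\begin{lemma}\label{lem:doubling}
Let $\mathcal P$ be a nonempty finite set of pairs $u\prec v$, and let $T\in\N$. Suppose that whenever a continuum $C$ contains a pair from $\mathcal P$, one of $f(C),\dots,f^T(C)$ contains two pairs from $\mathcal P$ with disjoint windows. Then $h(f)>0$.
\end{lemma}
\begin{proof}
Let $\delta>0$ be less than the distance between any two disjoint windows of pairs from $\mathcal P$. Let $s(n)$ be the largest integer such that every continuum containing a pair from $\mathcal P$ contains an $(n,\delta)$-separated set with $s(n)$ points. By Lemma~\ref{lem:top}\ref{t:arcwise}, the two pairs in $f^t(C)$ are joined by arcs in $f^t(C)$. These arcs lie in the two windows, so they are more than $\delta$ apart. Pulling back separated sets from them gives $s(n+T)\geq2s(n)$.
\end{proof}

\begin{proposition}\label{prop:aligned}
If $f$ has a countably infinite aligned $\omega$-limit set $L$, then $h(f)>0$.
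\end{proposition}
\begin{proof}
Let $z$ be an isolated point of $L$. The set $\omega_f(z)$ contains a periodic point. After replacing $f$ by an iterate, and $L$ by the corresponding piece which contains $z$, we may assume that $\omega_f(z)$ contains a fixed point $p$. Then $p\neq z$. We use the order $\prec$ determined by $p$.

\emph{Trails:}
A \emph{trail of length $n$ from $a\in L$} is a sequence $c_0,\dots,c_n$ in $L$ with $c_0\preceq a$ and $c_{i+1}\preceq f(c_i)$. Let
\[
M=\{a\in L ~|~ \text{no trail from $a$ ends at $z$}\}.
\]
Then $p\in M$, $z\notin M$, and $M$ is invariant. Moreover $V[c]\cap M=\emptyset$ for $c\in L\setminus M$. In particular, a trail which ends outside $M$ lies entirely outside $M$.

We check that $M$ is closed. Let $c_0,\dots,c_n=z$ be a trail from $a$. If $c_i=f^i(a)$ for all $i$, then $f^n(b)=z$ for all $b\in L$ near $a$, because $z$ is isolated. Otherwise let $i$ be the first index with $c_i\neq f^i(a)$. Then $f^i(a)$ lies in the open set $V(c_i)$, so $b,\dots,f^{i-1}(b),c_i,\dots,c_n$ is a trail from $b$ for all $b\in L$ near $a$. Hence $L\setminus M$ is open in $L$. Since $M$ is nonempty, proper, and invariant, it is not open in $L$.

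Trails are shadowed by continua in the following sense.
\begin{equation}\label{shadow}
\parbox{0.85\textwidth}{If $c_0,\dots,c_n$ is a trail from $a$ with $c_n\notin M$, then $M$ has a neighborhood $U$ in $X$ such that $c_n\in f^n(C)$ for every continuum $C$ which contains $a$ and meets $U$.}
\end{equation}
Indeed, take $U=\bigcap_{i\leq n}f^{-i}(X\setminus V[c_i])$. Then~\eqref{cut} gives $c_i\in f^i(C)$ by induction on $i$.

\emph{Case 1: $f^N(z)\in M$ for some $N$.}
Call $a\in L\setminus M$ \emph{grounded} if there are points $b\prec a$ in $L\setminus M$ arbitrarily close to $M$. All points of $L\setminus M$ close enough to $M$ are grounded. For otherwise some monotone sequence $(a_j)$ of distinct ungrounded points of $L\setminus M$ approaches $M$. It cannot increase, since $V[a_1]$ is closed and misses $M$. It cannot decrease, since $a_1$ is not grounded.

Note also that if $v$ is close to $M$, then so is every $c\in L\setminus M$ with $c\preceq v$, since by~\eqref{cut} a short arc from $v$ to $M$ contains $c$. So we can choose $0<\eta<\epsilon<\dist(z,M)$ with two properties. All points of $L\setminus M$ within distance $\epsilon$ of $M$ are grounded. If $c,c'\in L\setminus M$, $\dist(c,M)<\eta$, and $c'\preceq f(c)$, then $\dist(c',M)\leq\epsilon$. Let
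\[
F=\{c\in L ~|~ \eta\leq\dist(c,M)\leq\epsilon\}.
\]

Let $a$ be grounded. Take $b\prec a$ in $L\setminus M$ very close to $M$, and a trail from $b$ to $z$. This is also a trail from $a$. It starts at distance less than $\eta$ from $M$, so it reaches $F$ after a positive number of steps. Points of $F$ are grounded, and trails can be concatenated. So there are arbitrarily long trails from $a$ which end in $F$.

Now fix a trail from $a$ to $z$, of length $n$, and a trail from $a$ to $F$ of length $t>n+N$. Choose a grounded point $b(a)\prec a$ in the two neighborhoods given by~\eqref{shadow}. If a continuum $C$ contains $a$ and $b(a)$, then $f^t(C)$ meets $F$. It also meets $M$, since it contains $f^{t-n}(z)$.

Every point of the compact set $F$ has a grounded predecessor. So there are grounded points $a_1,\dots,a_r$ with $F\subset\bigcup_iV(a_i)$. Choose grounded points $a_i'\prec b(a_i)$, and let $\mathcal P$ consist of the pairs $b(a_i)\prec a_i$ and $b(a_i')\prec a_i'$. A continuum which meets $F$ and $M$ meets some $V(a_i)$. By~\eqref{cut} it contains the four points $b(a_i')\prec a_i'\prec b(a_i)\prec a_i$. So Lemma~\ref{lem:doubling} applies.

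\emph{Case 2: the points $z_n=f^n(z)$ all lie outside $M$.}
They accumulate at $p\in M$, so they are distinct. We first show that
\begin{equation}\label{return}
\parbox{0.85\textwidth}{for $m\geq0$ and $k,N\geq1$ there is $T$ such that every continuum $C$ containing $z_m$ and $z_{m+k}$ satisfies $z\in f^t(C)$ for some $t\in[N,T]$.}
\end{equation}
Take a trail from $z_{m+N}$ to $z$, of length $n$, and let $U$ be as in~\eqref{shadow}. As $p\in\omega_f(z)$ is fixed, $z_{m+N+lk}\in U$ for some $l\geq1$. The set $\bigcup_{0\leq i<l}f^{N+ik}(C)$ is a continuum which contains $z_{m+N}$ and meets $U$. So $z\in f^{n+N+ik}(C)$ for some $i<l$, which proves~\eqref{return}.

Let $y$ be an isolated point of the countable compact set $\omega_f(z)$. Choose a monotone sequence of points $z_n$ converging to $y$, and cut it into consecutive blocks of nine terms. The windows spanned by the blocks are disjoint continua, so they converge to $y$ by Lemma~\ref{lem:top}\ref{t:null}. At most one of them contains $y$. Hence there is a block $c_1\prec\dots\prec c_9$ whose window $R=V[c_1]\setminus V(c_9)$ misses $\omega_f(z)$. Choose $N\geq1$ with $z_n\notin R$ for $n\geq N$, and write $c_5=z_s$.

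Let $\mathcal P$ consist of the pairs $(c_1,c_2)$, $(c_3,c_4)$, $(c_6,c_7)$, $(c_8,c_9)$. If a continuum $C$ contains one of them, then by~\eqref{return} we have $z\in f^t(C)$ for some $t\geq N$ bounded independently of $C$. Then $f^{t+s}(C)$ contains $c_5$ and a point outside $R$. By~\eqref{cut} it contains $c_1,\dots,c_4$ or $c_6,\dots,c_9$. Again Lemma~\ref{lem:doubling} applies.
\end{proof}

\section{Extending maps with prescribed orbits near the singular set}\label{sec:networks}

We now drop the assumption that $S(X)$ is countable. Near a singular point there is room for infinitely many disjoint small arcs, and we use them to store an orbit for a prescribed length of time. Orbits which travel through shrinking branches of a specific dendrite appear in~\cite{Askri,BFK,HoM}. We need a version which works in any Peano continuum and accounts for all orbits.

The first lemma is a form of the Anderson-Choquet embedding argument, see~\cite[Chapter 2]{Nadler}.

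\begin{lemma}\label{lem:grow}
Let $D_0\subset X$ be a point, a dendrite, or a simple closed curve. Construct $D_n=D_{n-1}\cup A_n$ inductively, where $A_n\subset X$ is an arc meeting $D_{n-1}$ exactly in one endpoint of $A_n$. If each $A_n$ is small enough in terms of the earlier choices, then $Y=\overline{\bigcup_nD_n}$ is a Peano continuum which retracts onto $D_0$. It is a dendrite unless $D_0$ is a simple closed curve.
\end{lemma}
\begin{proof}
Collapsing $A_n$ gives a monotone retraction $D_n\to D_{n-1}$. The inverse limit $D_\infty$ is a Peano continuum, and it is a dendrite if all $D_n$ are~\cite[8.47 and 10.36]{Nadler}. Let $\pi_n:D_\infty\to D_n$ be the projections. Choose $\eta_n\in(0,1)$ so that points of $D_n$ at distance less than $\eta_n$ have images within $2^{-n}$ of each other in each $D_k$, $k\leq n$. Require $\diam A_m<2^{-m-1}\min_{n<m}\eta_n$. Then the $\pi_n$ converge uniformly to a map $\pi$ onto $Y$, and $d(\pi,\pi_n)<\eta_n/2$. If $\pi(u)=\pi(v)$, then $d(\pi_k(u),\pi_k(v))\leq2^{-n}$ for all $k\leq n$, so $u=v$. Thus $\pi$ is a homeomorphism, and $\pi_0\circ\pi^{-1}$ is the retraction.
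\end{proof}

\begin{lemma}\label{lem:hairs}
Let $D\subset X$ be a point, a dendrite, or a simple closed curve, and let $a_1,a_2,\ldots\in D\cap\overline{S(X)\setminus S(D)}$. Then Lemma~\ref{lem:grow} can be applied with $D_0=D$ so that $Y\setminus D$ contains pairwise disjoint arcs $H_n$ with the following properties. The arc $H_n$ lies within $1/n$ of $a_n$, and it has an endpoint $b_n$ such that $H_n\setminus\{b_n\}$ is open in $Y$.
\end{lemma}
\begin{proof}
Attaching finitely many arcs creates no singular points, so $S(D_{n-1})\subset S(D)$. Hence $D_{n-1}$ is not a neighborhood in $X$ of any point of $S(X)\setminus S(D)$, and therefore it is not a neighborhood of $a_n$. Join a point outside $D_{n-1}$ to $a_n$ by an arc which is small enough for Lemma~\ref{lem:grow}, has diameter less than $1/n$, and misses $H_1,\dots,H_{n-1}$. Let $A_n$ be the part of this arc up to its first point in $D_{n-1}$, and let $H_n$ be a proper subarc of $A_n$ containing its free end. The arcs $A_n$ accumulate only on $D$, which gives the openness claim.
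\end{proof}

Let $D\subset X$ be a dendrite. If $S(X)$ is countable, we also allow $D$ to be a simple closed curve. A \emph{network} over a map $g:D\to D$ consists of a countably infinite set $\Gamma$ of \emph{vertices}, finitely many of which are called \emph{stations}, and the following data.
\begin{itemize}
\item Each vertex $v$ has a \emph{position} $a_v\in D\cap\overline{S(X)\setminus S(D)}$.
\item Each vertex $v$ which is not a station has one successor $v^+$. The map $v\mapsto v^+$ is injective and has no cycles, and $d(g(a_v),a_{v^+})\to0$ as $v\to\infty$.
\item Each station $v$ has distinct successors $v[1],v[2],\ldots$, and their positions $a_{v[i]}$ converge to a point $c_v$.
\end{itemize}
Here $v\to\infty$ means that $v$ leaves every finite set. We call $i$ the \emph{index} of the step from $v$ to $v[i]$. A \emph{route} is a sequence of vertices $(v_t)_{t\geq0}$, each followed by one of its successors, in which the indices used at consecutive visits to stations strictly increase.

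\begin{proposition}\label{prop:network}
For any network over $g$ there are pairwise disjoint arcs $H_v\subset X\setminus D$, with $\diam(H_v\cup\{a_v\})\to0$ as $v\to\infty$, and a map $f:X\to X$ extending $g$, with the following properties. Say that $x$ \emph{follows} the route $(v_t)$ if $f^t(x)\in H_{v_t}$ for all $t$.
\begin{enumerate}[label=(\roman*)]
\item\label{n:exists} Every route is followed by some point.
\item\label{n:all} For every $x\in X$, either the orbit of $x$ enters $D$, or $f(x)$ follows a route.
\item\label{n:asymp} Points which follow eventually equal routes are asymptotic.
\item\label{n:entropy} $h(f)=h(g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The map:}
Take $Y$, $H_v$, and $b_v$ from Lemma~\ref{lem:hairs}, and let $r:Y\to D$ be a retraction. Choose homeomorphisms $\gamma_v:[-1,1]\to H_v$ with $\gamma_v(-1)=b_v$, and call $s$ the \emph{height} of $\gamma_v(s)$. Let $Y_0=Y\setminus\bigcup_v(H_v\setminus\{b_v\})$, a closed set. Every arc in $Y$ from a point of $D$ to $\gamma_w(s)$ contains $\gamma_w([-1,s])$ and otherwise lies in $Y_0$.

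Define $F:Y\to Y$ by $F=g\circ r$ on $Y_0$, and on the arcs $H_v$ as follows.

If $v$ is not a station, put $F(\gamma_v(s))=\gamma_{v^+}(s)$ for $s\in[0,1]$. On $\gamma_v([-1,0])$ let $F$ trace an arc from $F(b_v)$ to $\gamma_{v^+}(0)$. The distance between these two points tends to zero as $v\to\infty$, so we can take these arcs to be a null family.

If $v$ is a station, let $F$ trace on $\gamma_v([-1,0])$ a path in $D$ from $F(b_v)$ to $c_v$. On $\gamma_v([\frac1{i+1},\frac1i])$ let $F$ run along an arc from $c_v$ to $\gamma_{v[i]}(\frac1{i+1})$ and back. We can take the diameters of these arcs to tend to zero as $i\to\infty$, so $F$ is continuous on $H_v$.

The families $(H_v)$ and $(F(H_v))$ are null, so $F$ is continuous. There is a retraction $\rho:X\to Y$. Indeed, dendrites are absolute retracts. In the other case $X$ is one-dimensional by Lemma~\ref{lem:top}, and a map from a closed subset of a one-dimensional compact metric space into a Peano continuum extends over the whole space~\cite[\S53]{Kur}. Put $f=F\circ\rho$.

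\emph{\ref{n:exists}:}
Given a route, let $K_t=\gamma_{v_t}([\frac1{i+1},\frac1i])$, where $i$ is the first index used at or after time $t$. Let $K_t=\{\gamma_{v_t}(0)\}$ if there is no such index. Then $f(K_t)\supset K_{t+1}$, so $\bigcap_tf^{-t}(K_t)\neq\emptyset$.

\emph{\ref{n:all}:}
We have $f(X)\subset Y$ and $f(Y_0)\subset D$. So an orbit which avoids $D$ moves, from time $1$ on, through arcs $H_v$, passing from each vertex to a successor. Between stations a positive height is preserved and a nonpositive height stays nonpositive. A step with index $i$ starts at a height in $(\frac1{i+1},\frac1i)$ and ends at a height at most $\frac1{i+1}$. So the next index is larger than $i$.

\emph{\ref{n:asymp} and \ref{n:entropy}:}
If a route visits stations only finitely often, then $v_t\to\infty$, so the arcs $H_{v_t}$ shrink and approach $D$. If it visits stations infinitely often, then the heights of a point following it are positive and tend to zero. The family $(\gamma_v)$ is equicontinuous, so~\ref{n:asymp} holds in both cases. In neither case is the point recurrent. By~\ref{n:all}, all recurrent points lie in $D$. So all invariant measures are carried by $D$, and~\ref{n:entropy} follows from the variational principle.
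\end{proof}

\begin{remark}\label{rem:count}
The map $f$ sends a scrambled set injectively onto a scrambled set. Suppose that $g$ has no Li-Yorke pairs. Then all points of this image, with at most one exception, follow routes, and no two of these routes are eventually equal.
\end{remark}

\section{Application: the three classification theorems}\label{sec:application}

\subsection{Distributional chaos and entropy}

\begin{thma}
If $S(X)$ has at most one point, then for maps of $X$ positive entropy, DC1 chaos, the existence of a DC3 pair, and the existence of a horseshoe are equivalent. Otherwise $X$ admits a DC1 chaotic map with zero entropy.
\end{thma}
\begin{proof}
Let $S(X)$ have at most one point, and suppose $f$ has no horseshoe. We show that every $x$ is a Besicovitch point. By Proposition~\ref{prop:uncountable} we may assume that $L=\omega_f(x)$ is countably infinite. Periodic points of $L$ are not isolated in $L$, so by Proposition~\ref{prop:countable} the only one is the singular point $o$. An invariant probability measure on a countable set is carried by periodic points. So the empirical measures of $x$ converge to the point mass at $o$, and $\varphi(x_n)$ is approximated in the mean by the constant $\varphi(o)$.

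By Lemma~\ref{lem:bes} it follows that a DC3 pair forces a horseshoe. A horseshoe forces positive entropy and DC1 chaos by Lemma~\ref{lem:horseshoe}. Each of these gives a DC3 pair, the former by Proposition~\ref{prop:known}\ref{k:entropy}.

Now let $p_0,p_1$ be distinct singular points. Let $D$ be an arc joining them and let $g$ be the identity. Take the network with vertices $(\sigma,n)\in\{0,1\}\times\{0,1,2,\ldots\}$, stations $(0,0)$ and $(1,0)$, and
\[
a_{(\sigma,n)}=p_\sigma,\qquad(\sigma,n)^+=(\sigma,n-1),\qquad(\sigma,0)[i]=(1-\sigma,i-1).
\]
Proposition~\ref{prop:network} gives a map $f$ with zero entropy. A route using the index $i$ reaches the other station after $i$ steps. So the times of visits to stations can be any sequence with strictly increasing gaps. In particular, for each $\xi\in\Xi$ there is a route whose first coordinate is $\xi_k$ for $k!<t\leq(k+1)!$. It visits stations at those times $(k+1)!$ for which $\xi_k\neq\xi_{k+1}$.

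Let $x^\xi$ follow this route. For each $\epsilon>0$, the point $f^t(x^\xi)$ is within $\epsilon$ of $p_{\xi_k}$ for all $t\in(k!,(k+1)!]$, apart from a number of exceptions bounded independently of $k$. So any two of the points $x^\xi$ have $\Phi^*(s)=1$ for $s>0$ and $\Phi(s)=0$ for $s<d(p_0,p_1)$.
\end{proof}

\subsection{Distributional chaos and Li-Yorke chaos}\strut\\
When $S(X)$ is uncountable we build networks over the adding machine $y\mapsto y+1$ on the group $\Z_2$ of $2$-adic integers.

\begin{lemma}\label{lem:odometer}
If $S(X)$ is uncountable, then there are a dendrite $D\subset X$, a map $g:D\to D$ without Li-Yorke pairs, and an invariant Cantor set $K\subset D\cap\overline{S(X)\setminus S(D)}$ on which $g$ is conjugate to the adding machine.
\end{lemma}
\begin{proof}
Suppose first that some arc meets $S(X)$ in an uncountable set. Then there are an arc $D$ and a set $K\subset D\cap S(X)$ which we may identify with $[0,1]$ and the middle thirds Cantor set. We use a map of Delahaye's type~\cite{Del}:
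\[
g(s)=s+\tfrac23\ \text{ on }[0,\tfrac13],\qquad g(s)=\tfrac13\,g(3s-2)\ \text{ on }[\tfrac23,1],
\]
with $g$ affine on $[\frac13,\frac23]$. On $K$ this is the adding machine. The slope on the middle interval is $-\frac73$, so every point of that interval except the fixed point eventually leaves it. The outer thirds are mapped into each other, and $g^2(s)=\frac13g(3s)$ on $[0,\frac13]$. By induction, an orbit which is not eventually periodic enters, for each $n$, the cycle formed by the $2^n$ intervals of the $n$th stage of $K$. It is then asymptotic to an orbit in $K$. So $g$ has no Li-Yorke pairs.

Now suppose that every arc meets $S(X)$ in a countable set. Choose a Cantor set $P\subset S(X)$, a point $e_0\in P$, and a sequence $k(n)<n$ taking each nonnegative integer value infinitely often. Apply Lemma~\ref{lem:grow} with $D_0=\{e_0\}$. The tree $D_{n-1}$ meets $P$ in a countable set, so we can take the free end of $A_n$ to be a point $e_n\in P\setminus D_{n-1}$ very close to $e_{k(n)}$. The resulting dendrite $Y$ contains the closure of $\{e_n\}$, which is a perfect subset of $P$. Since $Y\setminus E(Y)$ is covered by countably many arcs, there is a Cantor set $K_1\subset P\cap E(Y)$.

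Let $K$ be a Cantor set which is nowhere dense in $K_1$, and let $D$ be the smallest subdendrite of $Y$ containing $K$. Then $E(D)=K$ and $D\cap K_1=K$, so $K\subset\overline{S(X)\setminus D}$. By~\cite[Theorem B]{Roth}, any self-map of the closed endpoint set of a dendrite has an extension under which all other points are eventually fixed. Such an extension of the adding machine has no Li-Yorke pairs.
\end{proof}

We identify $K$ with $\Z_2$, keeping the metric $d$ of $X$. We will use the following fact.
\begin{equation}\label{digits}
\parbox{0.85\textwidth}{If $e_j\in\{0,\pm1,\pm2\}$ and the $2$-adic sum $\sum_je_j8^j$ is an ordinary integer $m$, then $e_j=0$ for all large $j$.}
\end{equation}
Indeed, $\sum_{j<N}e_j8^j$ is congruent to $m$ modulo $8^N$ and has absolute value less than $\frac27 8^N$, so it equals $m$ for all large $N$.

\begin{thmb}
If $S(X)$ is countable, then every DC3 chaotic map of $X$ is Li-Yorke chaotic, and every map of $X$ with a Li-Yorke pair has an infinite scrambled set. Otherwise $X$ admits a DC3 chaotic map which has Li-Yorke pairs, but no scrambled set with more than five points.
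\end{thmb}
\begin{proof}
\emph{Countable singular set:}
Suppose that $f$ is not Li-Yorke chaotic. Then it has no horseshoe. If it has a Li-Yorke pair, then by Proposition~\ref{prop:uncountable} one of the two points has a countably infinite $\omega$-limit set, and Proposition~\ref{prop:known}\ref{k:infinite} gives an infinite scrambled set.

Suppose next that $Q$ is an uncountable set in which any two points form a DC3 pair. By Lemma~\ref{lem:bes}, after removing one point we may assume that $Q$ contains no Besicovitch point. Propositions~\ref{prop:countable} and~\ref{prop:uncountable} then give $\omega_f(x)\subset S(X)$ for all $x\in Q$. Fix a free ultrafilter on $\N$. The limit of $x_n$ along it lies in the countable set $S(X)$, so uncountably many $x\in Q$ have the same limit. These points are pairwise proximal. A DC3 pair is not asymptotic, so they form a scrambled set, a contradiction.

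\emph{The example:}
Let $S(X)$ be uncountable and take $D,g,K$ from Lemma~\ref{lem:odometer}. Use the same vertices and stations as in Theorem A, with
\[
a_{(\sigma,n)}=-n\in\Z_2,\qquad(\sigma,n)^+=(\sigma,n-1),\qquad(\sigma,0)[i]=\big(1-\sigma,\,8^i+(-1)^\sigma-1\big).
\]
Let $f$ be given by Proposition~\ref{prop:network}. Suppose that a route makes its $k$th visit to a station at time $t_k$, at the station $(\sigma_k,0)$, and leaves with index $i_k$. Then
\[
t_{k+1}-\sigma_{k+1}=t_k-\sigma_k+8^{i_k}.
\]
So $t_k-\sigma_k$ converges in $\Z_2$ to $\theta=t_1-\sigma_1+\sum_k8^{i_k}$, which we call the \emph{phase} of the route. Write $v_t=(\sigma(t),n(t))$. For $t_{k-1}<t\leq t_k$ we have $v_t=(\sigma_k,t_k-t)$, with position $t-t_k$. Hence a point $x$ following the route satisfies
\begin{equation}\label{phase}
d\big(f^t(x),\,t-\theta-\sigma(t)\big)\to0\quad\text{as $t\to\infty$ and $n(t)\to\infty$}.
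\end{equation}

\emph{Scrambled sets:}
By~\eqref{phase}, $x$ is proximal to the point $-\theta\in K$. It is not asymptotic to it, since it visits $H_{(0,0)}$ infinitely often. So $f$ has Li-Yorke pairs.

Suppose that two proximal points follow routes with phases $\theta,\theta'$. They are close during arbitrarily long intervals of time, and the gaps between visits to stations tend to infinity. So there is a sequence of times along which their distance tends to zero while $n(t)\to\infty$ on both routes. Then~\eqref{phase} gives $\theta-\theta'\in\{0,\pm1\}$. Thus at most two phases occur in a scrambled set.

If two routes have the same phase, then by~\eqref{digits} they eventually use the same indices. After renumbering, the difference of their values $t_k-\sigma_k$ is eventually constant, and hence zero. If their values $\sigma_k$ also agree for one large $k$, then the routes are eventually equal. So among any three routes with the same phase, two are eventually equal. By Remark~\ref{rem:count}, scrambled sets have at most $2\cdot2+1$ points.

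\emph{DC3 chaos:}
Let $5\delta=\min_{y\in K}d(y,y+1)>0$. Choose $j_0\geq1$ so that points of $K$ which are congruent modulo $8^{j_0}$ are less than $\delta/2$ apart. For $\xi\in\Xi$ consider the following route starting at $(0,0)$. It uses all indices $2j$ with $j\geq j_0$. It uses the index $2j-1$, $j\geq j_0$, exactly when this is needed to make the trip with index $2j$ end at the station $(\xi_j,0)$. Let $x^\xi$ follow this route.

The trip with index $2j$ starts no later than time $8^{2j}/7$ and ends no earlier than time $8^{2j}$. Also $t_k\equiv\sigma_k$ modulo $8^{j_0}$ for all $k$. Hence $d(f^t(x^\xi),t-\xi_j)<\delta$ for all $t\in(8^{2j}/7,8^{2j}]$, apart from a number of exceptions bounded independently of $j$. At these times the orbits of $x^\xi$ and $x^{\xi'}$ are less than $2\delta$ apart if $\xi_j=\xi'_j$, and more than $3\delta$ apart otherwise. For $\xi\neq\xi'$ both cases occur infinitely often, so $\Phi(s)\leq\frac17$ and $\Phi^*(s)\geq\frac67$ for all $s\in[2\delta,3\delta]$.
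\end{proof}

\subsection{Li-Yorke pairs and Li-Yorke chaos}\strut\\
We need one more topological lemma. It says that a singular set which is not aligned can carry a homoclinic orbit without creating any chaos.

\begin{lemma}\label{lem:homoclinic}
Suppose that $S(X)$ is countable and not aligned. Then there are a dendrite or simple closed curve $D\subset X$, distinct points $s_1,s_2,\ldots$ in $(D\cap S(X))\setminus S(D)$ converging to a point $s$, and a map $g:D\to D$, such that $g(s_{n+1})=s_n$, $g(s_1)=g(s)=s$, and every orbit of $g$ reaches $s$.
\end{lemma}
\begin{proof}
Choose distinct singular points $s_n\to s$, $s_n\neq s$, none of which separates two others. We claim that some subsequence either lies on a simple closed curve $D$, or consists of endpoints of a dendrite $D$ and misses $S(D)$.

Suppose that each arc contains only finitely many $s_n$. Then so does each tree. We can therefore carry out the construction of Lemma~\ref{lem:hairs}, starting from $\{s\}$ and with all $a_n=s$, so that the free ends of the attached arcs are among the $s_n$. This gives the required dendrite.

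Otherwise we may assume that $s_1,s_2,\ldots$ lie in this order on an arc $A$ from $s_1$ to $s$. We use interval notation in $A$. For $n\geq2$ the points $s_{n-1},s_{n+1}$ are joined by an arc avoiding $s_n$. It contains an arc $R_n$ which meets $A$ only in its endpoints $u_n\in[s,s_n)$ and $v_n\in(s_n,s_1]$. Let $W_n$ be the component of $X\setminus A$ containing $R_n^\circ$.

If $s\in\overline{W_n}$ for some $n$, then $W_n\cup\{s,v_n\}$ contains an arc from $s$ to $v_n$, by Lemma~\ref{lem:top}\ref{t:arcwise}. Together with $[s,v_n]$ it forms the required simple closed curve. If not, then each component occurs only finitely often in the sequence $(W_n)$, because $u_n\to s$. By Lemma~\ref{lem:top}\ref{t:null} the compact sets $R_n\cup[u_n,v_n]$ converge to $s$. They do not contain $s$, so after passing to a subsequence they are disjoint. Replace each $[u_n,v_n]$ in $A$ by $R_n$, and attach the arcs $[u_n,s_n]$ to the resulting arc. This gives the required dendrite and proves the claim.

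If $D$ is a simple closed curve, pass to a subsequence and identify $D$ with $[0,1]/(0\sim1)$ so that $s=0$ and $1>s_1>s_2>\cdots\to0$. Put $g(0)=0$, $g(s_{n+1})=s_n$, and $g=1$ on $[s_1,1]$, and interpolate linearly.

If $D$ is a dendrite, choose a null family of disjoint arcs $G_n=[b_n,s_n]$ in $D\setminus\{s\}$ with $G_n\setminus\{b_n\}$ open in $D$. Let $g$ map $G_{n+1}$ homeomorphically onto the arc of $D$ from $s$ to $s_n$, with $g(s_{n+1})=s_n$. Let $g$ send all other points to $s$. In both cases $g$ has the stated properties.
\end{proof}

\begin{thmc}
If $S(X)$ is countable and aligned, then every map of $X$ with a Li-Yorke pair has a Cantor scrambled set. Otherwise $X$ admits a map which has an infinite scrambled set but is not Li-Yorke chaotic.
\end{thmc}
\begin{proof}
\emph{Countable and aligned:}
By Proposition~\ref{prop:known}\ref{k:entropy} we may assume that $h(f)=0$, so $f$ has no horseshoe. One point of the Li-Yorke pair has an infinite $\omega$-limit set $L$. If $L$ is uncountable, apply Proposition~\ref{prop:uncountable}. If $L$ is countable, then $L\not\subset S(X)$ by Proposition~\ref{prop:aligned}, and Proposition~\ref{prop:countable} applies.

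\emph{Countable and not aligned:}
Take $D$ and $g$ from Lemma~\ref{lem:homoclinic}. Use the network with $\Gamma=\N$, no stations, $v^+=v+1$, and positions
\[
s_1,\quad s_2,s_1,\quad s_3,s_2,s_1,\quad\ldots
\]
There are only countably many routes, so by Remark~\ref{rem:count} all scrambled sets are countable. A point following a route has the $\omega$-limit set $\{s,s_1,s_2,\ldots\}$. So Proposition~\ref{prop:known}\ref{k:infinite} gives an infinite scrambled set.

\emph{Uncountable:}
Take $D,g,K$ from Lemma~\ref{lem:odometer}. Use the network with vertices $n\geq0$, the single station $0$, and
\[
a_n=-n\in\Z_2,\qquad n^+=n-1,\qquad 0[i]=8^{2i}-8^i-1.
\]
A route is determined by the time $t_1$ of its first visit to the station and by its set of indices $I$. Its visiting times converge in $\Z_2$ to the phase
\[
\theta=t_1+\sum_{i\in I}(8^{2i}-8^i)=t_1+\sum_{j\geq1}e_j8^j,\qquad e_j=\mathbf 1_I(j/2)-\mathbf 1_I(j).
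\]
As in~\eqref{phase}, a point $x$ following the route satisfies $d(f^t(x),t-\theta)\to0$ as $t\to\infty$ and $v_t\to\infty$. So two points following routes are proximal if and only if their phases are equal.

The sequence $(e_j)$ determines $I$, by induction on $j$. By~\eqref{digits}, the phase determines $(e_j)$ up to finitely many terms. Hence each phase belongs to only countably many routes, and by Remark~\ref{rem:count} all scrambled sets are countable.

For odd $r\in\N$ take $t_1=8^r$ and $I=\{r,2r,4r,\ldots\}$. This route visits the station exactly at the times $8^r,8^{2r},8^{4r},\ldots$, so its phase is $0$. For different odd $r$ these sets of times are disjoint, and $H_0$ is at positive distance from the union of the other arcs $H_n$. So points following these routes, one for each $r$, form an infinite scrambled set.
\end{proof}

For dendrites the three conditions can be read off from the endpoints.

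\begin{corollary}
Let $X$ be a dendrite.
\begin{enumerate}[label=(\roman*)]
\item Distributional chaos, of any of the three types, forces positive entropy for all maps of $X$ if and only if $E(X)$ has at most one accumulation point.
\item DC3 chaos forces Li-Yorke chaos for all maps of $X$ if and only if $\overline{E(X)}$ is countable.
\item One Li-Yorke pair forces Li-Yorke chaos for all maps of $X$ if and only if $E(X)'$ is countable and lies in a finite subtree of $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
A point with a graph neighborhood is not in $E(X)'$. Conversely, a point outside $E(X)'$ has a neighborhood which is a subdendrite with finite boundary and contains only finitely many endpoints of $X$. This subdendrite has finitely many endpoints, so it is a tree. Thus $S(X)=E(X)'$, and this set is countable exactly when $\overline{E(X)}$ is.

An infinite subset of a subtree has three points on one arc, so subsets of subtrees are aligned. Conversely, suppose $S(X)$ is nonempty and aligned. The endpoints of the smallest subdendrite containing $S(X)$ lie in $S(X)$, and none of them separates two others. So there are finitely many of them, and this subdendrite is a tree. Now apply Theorems A, B, and C.
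\end{proof}

\begin{remark}
We have not determined the Peano continua on which DC1, DC2, and DC3 chaos are equivalent to each other. By Theorem A it suffices that $S(X)$ have at most one point, and by Theorem B it is necessary that $S(X)$ be countable.
\end{remark}

\end{document}
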